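\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\E}{{\mathbb E}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hil}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ep}{\hfill{\vrule height 10pt width 8pt depth 0pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Dynamical Delocalization for $d$-Dimensional Random Quantum Walks with Odd Time Reversal Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the coined quantum walk on $\Z^d$ with static disorder respecting the time reversal symmetry of a spin one half. We prove that dynamical localization never occurs, whatever the dimension and the i.i.d.\ law of the symmetric coins and phases. For every large $R$ there is a time $n$ at which the walker is farther than $R$ from its starting point with averaged probability at least $n/R^d$, up to a power of $\log R$. The constants do not depend on the disorder. In the plane, the mean square displacement is therefore at least diffusive along a sequence of times, up to logarithms. There we also prove delocalization at every quasi-energy, for all mixing disorder. The obstruction is a parity: if every edge is doubled, localization returns for an open set of coins.
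\end{abstract}

\section{Introduction}

A coined quantum walk moves a particle on a lattice by rotating an internal state and then shifting the particle accordingly. With coins that are random in space and constant in time, it is one of the simplest unitary models of a disordered medium. The basic question is for which coins the disorder stops the walker.

Much is known on the side of localization. It was proved on the line in \cite{JM}, \cite{ASW}. On $\Z^d$, Joye \cite{J} proved it for coins close to a permutation that traps the walker, using the fractional moment method \cite{AM}, \cite{HJS}. Similar perturbative results hold for the Chalker--Coddington model \cite{ABJ1}, the hexagonal lattice \cite{S} and general graphs \cite{JSW}. Delocalization is known on trees \cite{HJ}, and along interfaces that carry a current \cite{ABJ2}, \cite{BC}. For balanced coins on $\Z^d$, lower bounds on the localization length are given in \cite{AJ}.

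For the Anderson model, two recent preprints establish pure point spectrum at every disorder in the plane \cite{O2}, and absolutely continuous spectrum at weak disorder for $d\geq3$ \cite{O1}. In planar Hall systems, a jump of the Chern number forces dynamical delocalization at some energy \cite{BES}, \cite{GKS}, \cite{PRR}. These delocalization results need either weak disorder or a special value of a parameter.

The aim of this paper is to prove delocalization with neither restriction. We take the walk of \cite{J} and require the disorder to respect a time reversal $\Theta$ with $\Theta^2=-1$. The admissible coins form a manifold of dimension $d(2d-1)$. We show that none of them gives dynamical localization, however strong the disorder, and we obtain lower bounds on transport that are uniform in the law of the disorder. To our knowledge, no such result was available on $\Z^d$, $d\geq 2$.

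The mechanism is known to physicists as the protection of the surface of a weak topological insulator \cite{RKS}, \cite{MBM}, \cite{FK}, \cite{FHEA}. See \cite{ORFM} for a network model. Two of our ideas come from there: a cylinder of odd circumference must conduct, and a unit translation exchanges the two possible insulators. The first was also used by Kozma and Sidoravicius \cite{KS} for the Lorentz mirror model. We implement them with the $\Z_2$ index of \cite{AS}, \cite{SB}, which was applied to unitary operators in \cite{BC}. The main analytic difficulty is to compare the lattice with a cylinder over very long times, with no regularity of the disorder and no loss of a power of time. This is done in Proposition \ref{local}.

Two questions are not settled here. We do not determine the spectral type. In fact continuous spectrum cannot be proved at this level of generality, see Remark \ref{mirror}. We also say nothing new about the walk of \cite{J} with independent phases on the two orientations of an edge, for which time reversal is broken.

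\section{The Model and Main Result}

Fix non-zero steps $r_1,\dots,r_m\in\Z^d$, repetitions being allowed. Let $I_\pm=\{\pm1,\dots,\pm m\}$ and $r(\pm j)=\pm r_j$. We put $|x|=\max_i|x_i|$ and $\rho=\max_j|r_j|$. The Hilbert space $\hil=\C^{2m}\otimes l^2(\Z^d)$ has the basis $|\tau,x\ket$, $\tau\in I_\pm$, $x\in\Z^d$. Transposition and complex conjugation refer to this basis.

Given coins $C_x\in U(2m)$ and phases $\omega^\tau_x$, the walk is the unitary operator
\begin{equation}\label{walk}
U|\sigma,x\ket=\sum_{\tau\in I_\pm}e^{i\omega^\tau_{x+r(\tau)}}(C_x)_{\tau\sigma}\,|\tau,x+r(\tau)\ket .
\end{equation}
The \emph{standard walk}, which is that of \cite{J}, has $m=d$ and $r_j=e_j$. Define $J|\tau\ket=\mbox{sign}(\tau)|-\tau\ket$ on $\C^{2m}$.

\medskip\noindent{\bf Assumption T:} For all $x$ and $j$, we have $C_x=JC_x^TJ^{-1}$ and $\omega^{-j}_x=\omega^j_{x+r_j}$.

\medskip
Thus the coins are self-dual, and the two orientations of an edge carry the same phase. The free variables are $\xi_x=(C_x,\omega^1_x,\dots,\omega^m_x)$.

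\begin{lemma}\label{fact}
Under Assumption T, $U=FK$, where
\[
K=\bigoplus_xJ^{-1}C_x,\qquad F|\tau,x\ket=\mbox{\rm sign}(\tau)\,e^{i\omega^\tau_x}\,|-\tau,x-r(\tau)\ket
\]
are antisymmetric unitary operators. The antiunitary map $\Theta\psi=\overline{K\psi}$ satisfies $\Theta^2=-1$ and $\Theta U\Theta^{-1}=U^{-1}$.
\end{lemma}

We view $|\tau,x\ket$ as a half-edge at $x$. Then $K$ mixes the half-edges at a vertex, and $F$ exchanges each half-edge with its \emph{partner}, the other half of the same edge.

\medskip\noindent{\bf Assumption P:} The sum $r_1+\dots+r_m$ does not belong to $2\Z^d$.

\medskip\noindent{\bf Assumption I:} The variables $\xi_x$, $x\in\Z^d$, are i.i.d.

\medskip
Assumption P holds for the standard walk in every dimension. In Assumption I the common law is arbitrary. It covers a fixed coin with one random phase per edge, one random phase per vertex as in \cite{JSW}, Haar distributed self-dual coins, and Bernoulli disorder.

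We write $A(y,x)$ for the $2m\times2m$ blocks of an operator $A$. The Hilbert--Schmidt and trace norms are $\|\cdot\|_2$ and $\|\cdot\|_1$. The averaged law of the position at time $n$, its tail and its moments are
\[
p_n(x)=\frac1{2m}\E\|U^n(x,0)\|_2^2,\quad q_n(R)=\sum_{|x|>R}p_n(x),\quad M_p(n)=\sum_x|x|^pp_n(x).
\]
We measure transport on the scale $R$ by the \emph{escape rate}
\begin{equation}
\kappa(R)=\max_{n\geq1}\frac{q_n(R)}n .
\end{equation}
The number $R^d\kappa(R)$ plays the role of a dimensionless conductance. Our main result says that it is never much smaller than one.

\begin{theorem}\label{main}
Under Assumptions T, P and I, there are $c_0>0$ and $R_0$, depending only on the steps, such that for all integers $R\geq R_0$
\begin{equation}\label{rate}
\kappa(R)\geq\frac{c_0}{R^d(\log R)^{d+2}} .
\end{equation}
Consequently:
\begin{enumerate}
\item for every $R\geq R_0$ there is a time $n$ with $R/\rho<n\leq c_0^{-1}R^d(\log R)^{d+2}$ at which, for all $p\geq d$,
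\[
M_p(n)\geq\Big(\frac{c_0\,n}{(2\log n)^{d+2}}\Big)^{p/d};
\]
\item $\sup_nM_p(n)=\infty$ for every $p>d-1$;
\item there are no constants $g>0$, $c<\infty$ such that
\[
\E\Big[\sup_{f\in C(\U),\,\|f\|_\infty\leq1}\|f(U)(x,0)\|\Big]\leq c\,e^{-g|x|}\quad\mbox{for all }x,
\]
where $\U$ is the unit circle.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound excluded in 3 is the dynamical localization estimate of \cite{J}. If the phases are uniform and independent of each other and of the coins, then $e^{i\alpha}U$ has the law of $U$. By a partition of unity, the bound then fails even when $f$ is restricted to have support in a given open arc.
\end{remark}

\begin{remark}\label{mirror}
A perfect matching of the half-edges at $x$ defines an antisymmetric signed permutation $J^{-1}C_x$. The Lorentz mirror model is therefore a special case. On $\Z^2$, with a mirror of uniformly random orientation at every site, all trajectories are finite \cite[Section 13.3]{Gri}. Then $U$ has pure point spectrum and $\sup_n\||X|^pU^n\psi\|<\infty$ almost surely, for finitely supported $\psi$ and $X$ the position operator. So the expectations in Theorem \ref{main} cannot be removed.
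\end{remark}

In the plane we can resolve the quasi-energy, improve the logarithm and allow correlations. Let $(T_a\xi)_x=\xi_{x-a}$.

\medskip\noindent{\bf Assumption E:} The law of $\xi$ is translation invariant. For $i=1,2$, every bounded measurable $s$ with $s\circ T_{e_i}=-s$ vanishes almost surely.

\medskip
This holds for every mixing law, in particular under Assumption I.

\begin{theorem}\label{plane}
Let $d=2$ and assume T, P and E.
\begin{enumerate}
\item For every arc $I\subset\U$ with distinct endpoints, the spectral projection $P_I$ of $U$ satisfies $\sum_x|x|^2\,\E\|P_I(x,0)\|_2^2=\infty$.
\item For every real continuous function $\chi$ on $\U$ which equals $1$ on some open arc,
\[
\sum_{n\geq1}\frac1{n^2}\sum_x|x|^2\,\E\|(U^n\chi(U))(x,0)\|_2^2=\infty .
\]
In particular $\sum_nM_2(n)/n^2=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement 1 negates, at every quasi-energy, the localization condition of \cite{BES}. Ergodicity alone would not suffice. Place mirrors so that the standard walk runs around the black squares of a checkerboard, and choose one of the two checkerboards at random. This law is ergodic, and the walker is trapped.
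\end{remark}

The parity assumption cannot be dropped either.

\begin{proposition}\label{even}
Suppose that $m$ is even and $r_{2i-1}=r_{2i}$ for all $i$. Let the phases $\omega^j_x$, $j>0$, be independent and uniform, and let $C_x=C$ for all $x$. There is a non-empty open set of self-dual coins $C$ for which, with some $g>0$ and $c<\infty$,
\[
\sup_{T\geq1}\frac1T\sum_{n\geq0}e^{-n/T}p_n(x)\leq c\,e^{-g|x|}.
\]
In particular, $\kappa(R)$ decays exponentially.
\end{proposition}

Consider nearest neighbour walks with $k_j\geq1$ lanes in direction $e_j$. We obtain a complete dichotomy: \emph{time reversal invariant i.i.d.\ disorder can make $\kappa(R)$ decay exponentially if and only if all the $k_j$ are even.}

\medskip
Theorem \ref{main} rests on an estimate which does not use the symmetry. It says that a walk which escapes slowly is also insensitive to distant disorder. Let $B(x,R)$ be the cube of centre $x$ and radius $R$. For an integer $R\geq\max(\rho,2)$, put
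\begin{equation}\label{scales}
h=\lceil(d+1)\log_2R\rceil,\qquad \ell=4hR .
\end{equation}
For $A=f(U)$, define
\begin{equation}\label{defloc}
A^\loc(y,x)={\bf 1}_{|x-y|\leq R}\ \E\big[A(y,x)\,\big|\,\xi_u,\ u\in B(x,\ell)\cup B(y,\ell)\big].
\end{equation}
The conditional expectation is the integral over the other variables, so it is defined for every configuration. For a covariant operator $A$ we set $\tn{A}^2=\frac1{2m}\sum_x\E\|A(x,0)\|_2^2$.

\begin{proposition}\label{local}
Under Assumption I, for all $n\geq1$,
\[
\tn{U^n-(U^n)^\loc}^2\leq n\gamma,\qquad\mbox{where }\ \gamma=3^{d+1}h\,\kappa(R)+R^{-d-1}.
\]
\end{proposition}

The point is that the bound is linear in $n$. If (\ref{rate}) failed, Proposition \ref{local} would provide a deformation of $U$ to $-1$ through symmetric operators which are local in space and in the disorder. Such a deformation can be transplanted to a cylinder of odd circumference, where the $\Z_2$ index forbids it.

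\section{Proofs}

The letter $c$ denotes constants that depend only on the steps and may change from line to line. A set of sites and the projection onto the vectors supported in it are denoted by the same symbol. An operator has \emph{range} at most $R$ if $A(y,x)=0$ for $|x-y|>R$.

\subsection{Self-Duality and the Index}

{\bf Proof of Lemma \ref{fact}:} The identity $U=FK$ follows from (\ref{walk}) and the relation $\omega^{-\tau}_{x-r(\tau)}=\omega^\tau_x$. The same relation makes $F$ antisymmetric. Since $J^T=J^{-1}=-J$, the condition on $C_x$ says that $J^{-1}C_x$ is antisymmetric. Hence $\overline K=-K^*$ and $\overline F=-F^*$. This gives $\Theta^2=\overline KK=-1$ and $\Theta U\Theta^{-1}=\overline K\,\overline F=U^*$. \ep

\medskip
Put $A^\sharp=K^{-1}A^TK=\Theta A^*\Theta^{-1}$, and call $A$ \emph{self-dual} if $A^\sharp=A$. This is the same as saying that $KA$ is antisymmetric. The map $\sharp$ is linear, reverses products, preserves $\|\cdot\|$ and $\|\cdot\|_2$, and fixes the projection onto any set of sites. We shall use the following facts.
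\begin{itemize}
\item $U$ is self-dual, hence so is $f(U)$ for every bounded Borel function $f$.
\item If $A=f(U)$, then $A^\loc$ is self-dual. Indeed, the condition $J^{-1}C_yA(y,x)=-(J^{-1}C_xA(x,y))^T$ survives the conditioning in (\ref{defloc}).
\item If $A$ is self-dual, then $A^*=\Theta A\Theta^{-1}$. So $A$ is invertible as soon as it is bounded below, and $\|A^*\Delta\|_2=\|A\Delta\|_2$ for every set of sites $\Delta$.
\end{itemize}

For a self-dual Fredholm operator, define $\ind A=\dim\ker A \bmod 2$. The next lemma is known \cite{AS}, \cite{SB}. We recall the argument.

\begin{lemma}\label{index}
The index is constant along norm continuous paths of self-dual Fredholm operators. It is unchanged by compact self-dual perturbations.
\end{lemma}

{\bf Proof:} The bilinear form $\beta(u,v)=\bra\overline u,KAv\ket$ is antisymmetric, with radical $N=\ker A$. Since $A$ is Fredholm, $\beta$ identifies $N^\perp$ with its dual. So does the form $\beta'$ of any self-dual $A'$ close to $A$. Then $\hil=N^\perp\oplus N'$, where $N'$ is the $\beta'$-orthogonal complement of $N^\perp$, and $\dim N'=\dim N$. The kernel of $A'$ is the radical of $\beta'$ restricted to $N'$. An antisymmetric form has even rank, so $\ind A'=\ind A$. A compact perturbation is reached along a segment of Fredholm operators. \ep

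\medskip
Let $\Lambda=\{x:x_i\geq1\}$. Call a half-edge in $\Lambda$ \emph{dangling} if its partner lies outside $\Lambda$. On $\Lambda\hil$, the operator $\Lambda F\Lambda$ vanishes on the span of the dangling half-edges and is unitary on its orthogonal complement. Per site of the boundary hyperplane, the number of dangling half-edges is
\begin{equation}\label{count}
k=\sum_{j=1}^m|r_j\cdot e_i| .
\end{equation}
Assumption P means that $k$ is odd for at least one $i$.

\subsection{Local Approximation of the Evolution}

{\bf Proof of Proposition \ref{local}:} Write $\kappa=\kappa(R)$. The map $A\mapsto A^\loc$ is an orthogonal projection for $\tn{\cdot}$, and $\tn{U^n}=1$. The claim therefore holds when $n>2^h\geq R^{d+1}$. Assume $n\leq2^h$ from now on.

Consider the nested cubes $Q_j=B(0,(3h-j)R)$, $0\leq j\leq h$. Let $\xi'$ agree with $\xi$ on $Q_0$ and be an independent copy elsewhere. The corresponding walk $U'$ has the law of $U$. Define
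\[
\varepsilon_j=\max_{1\leq n\leq2^j}\frac1n\,\E\,\|Q_j(U^n-U'^{\,n})Q_j\|_1 .
\]
The block $U(y,x)$ depends only on $\xi_x$ and $\xi_y$. Hence $\varepsilon_0=0$.

Let $2\leq n\leq2^{j+1}$, and write $n=n_1+n_2$ with $1\leq n_1,n_2\leq2^j$. With $Q=Q_j$, $\widetilde Q=Q_{j+1}$ and $Q^\perp=1-Q$, we have
\begin{equation}\label{split}
\widetilde QU^n\widetilde Q=\widetilde Q\,(QU^{n_1}Q)(QU^{n_2}Q)\,\widetilde Q+(\widetilde QU^{n_1}Q^\perp)(Q^\perp U^{n_2}\widetilde Q).
\end{equation}
The first term is a product of contractions. Replacing $U$ by $U'$ changes it by at most $\varepsilon_j(n_1+n_2)$ in expected trace norm.

The second term describes a walker which leaves $Q$ and comes back, so it contains two escapes. Each site of $\widetilde Q$ is at distance greater than $R$ from the complement of $Q$. By stationarity, the expected trace norm of this term is at most
\[
\tfrac12\E\|\widetilde QU^{n_1}Q^\perp\|_2^2+\tfrac12\E\|Q^\perp U^{n_2}\widetilde Q\|_2^2
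\leq m|Q_0|\big(q_{n_1}(R)+q_{n_2}(R)\big)\leq m|Q_0|\kappa n .
\]
The same bound holds for $U'$. Therefore $\varepsilon_{j+1}\leq\varepsilon_j+2m|Q_0|\kappa$, and $\varepsilon_h\leq2mh|Q_0|\kappa$. Since $\|A\|_2^2\leq\|A\|\,\|A\|_1$, we get
\begin{equation}\label{hs}
\E\|Q_h(U^n-U'^{\,n})Q_h\|_2^2\leq4mh|Q_0|\kappa n .
\end{equation}

Now take $x\in B(0,hR)$ and $|y-x|\leq R$. Then $x,y\in Q_h$ and $Q_0\subset B(x,\ell)$. A conditional expectation is the best approximation in mean square, so
\[
\E\|U^n(y,x)-(U^n)^\loc(y,x)\|_2^2\leq\E\|U^n(y,x)-U'^{\,n}(y,x)\|_2^2 .
\]
Sum over these $x$ and $y$. Using (\ref{hs}), stationarity and $|Q_0|\leq3^d|B(0,hR)|$, we find that the blocks with $|y-x|\leq R$ contribute at most $2\cdot3^dh\kappa n$ to $\tn{U^n-(U^n)^\loc}^2$. The other blocks contribute $q_n(R)\leq\kappa n$. \ep

\subsection{Odd Cylinders}

We prove Theorem \ref{main}. After permuting the coordinates, the number (\ref{count}) is odd for $i=1$.

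Let $L=8\ell+1$, which is odd, and let ${\mathcal Z}=\Z\times(\Z/L\Z)^{d-1}$. The cubes $B(v,\ell)$ with $v\in\{0,\ell,\dots,8\ell\}^d+L\Z^d$ cover $\Z^d$. Modulo $L\Z^d$ there are $9^d$ of them. If an operator $A$ on ${\mathcal Z}$ has range at most $2R$, then
\begin{equation}\label{cover}
\|A\|\leq c_1\sup_v\|A\,B(v,\ell)\| ,
\end{equation}
with $c_1\geq1$ depending only on $d$. To see this, split a vector into pieces with disjoint supports, one in each cube. The supports of their images overlap boundedly. We fix $\delta=1/(12c_1)$.

\medskip\noindent{\it Step 1: a deformation of $U$.} For $0\leq a<1$ consider the Blaschke factor
\begin{equation}\label{blaschke}
b_a(w)=\frac{w-a}{1-aw}=-a+(1-a^2)\sum_{n\geq1}a^{n-1}w^n .
\end{equation}
On $\U$ it has modulus one, and
\[
|\partial_ab_a(w)|=\frac{|w^2-1|}{|1-aw|^2}\leq\frac2{1-a^2}.
\]
Put $a_j=\tanh(j\delta/2)$, and let $N$ be the first index with $1-a_N^2\leq\ell^{-d-1}$. Then $N\leq c\log R$. The operators
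\[
W_j=b_{a_j}(e^{-i\theta}U),\qquad 0\leq j\leq N,
\]
are unitary and self-dual. They satisfy $W_0=e^{-i\theta}U$ and $\|W_{j+1}-W_j\|\leq\delta$. Their local versions $A_j=W_j^\loc$ are self-dual and have range at most $R$. Moreover $A_0=W_0$.

By (\ref{blaschke}), Parseval's identity and Proposition \ref{local},
\begin{equation}\label{parseval}
\int_0^{2\pi}\tn{W_j-A_j}^2\,\frac{d\theta}{2\pi}\leq(1-a_j^2)^2\sum_{n\geq1}a_j^{2n-2}\,n\gamma=\gamma .
\end{equation}
In the same way, the average over $\theta$ of $\tn{W_N+a_N}^2$ equals $1-a_N^2$.

\medskip\noindent{\it Step 2: good cubes.} Call a cube $\Delta=B(v,\ell)$ \emph{good} if, for all relevant $j$,
\begin{equation}\label{good}
\|(A_j^*A_j-1)\Delta\|\leq3\delta,\quad\|(A_{j+1}-A_j)\Delta\|\leq3\delta,\quad\|(A_N+1)\Delta\|\leq3\delta .
\end{equation}
This event depends only on the variables in $B(v,3\ell)$. With $\Delta^+=B(v,\ell+R)$, set
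\[
Y=\sum_{j=0}^N\|(W_j-A_j)\Delta^+\|_2^2+\|(W_N+a_N)\Delta\|_2^2 .
\]
We claim that $\Delta$ is good whenever $Y\leq\delta^2$, provided $R$ is so large that $1-a_N\leq\delta$. The last two bounds in (\ref{good}) follow from the triangle inequality. For the first, write
\[
(A_j^*A_j-1)\Delta=(A_j-W_j)^*\Delta^+A_j\Delta+W_j^*(A_j-W_j)\Delta .
\]
By self-duality, $\|(A_j-W_j)^*\Delta^+\|\leq\delta$. The right side thus has norm at most $\delta(1+\delta)+\delta\leq3\delta$.

Suppose now that (\ref{rate}) fails at $R$. By (\ref{scales}) and (\ref{parseval}),
\[
\int_0^{2\pi}\E Y\,\frac{d\theta}{2\pi}\leq c(N+1)\ell^d\gamma+\frac c\ell\leq c\,c_0+\frac{c(\log R)^{d+1}}R .
\]
Choose $c_0$ small and $R_0$ large, so that the right side is less than $9^{-d}\delta^2$ for $R\geq R_0$. By Markov's inequality there is a $\theta$ for which each cube is good with probability greater than $1-9^{-d}$. We fix this $\theta$.

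\medskip\noindent{\it Step 3: the cylinder.} Sample $\xi$ independently on a fundamental domain of $L\Z^d$, and extend it periodically. A cube $B(v,3\ell)$ has fewer than $L$ sites per side, so the variables it contains are still i.i.d. The probability that $B(v,\ell)$ is good is therefore unchanged. By a union bound, there is a periodic configuration for which all cubes of the covering are good.

Evaluate $F$, $K$ and the $A_j$ at this configuration. They are periodic and of finite range, so they descend to operators on ${\mathcal Z}$, which we denote by the same letters. The norms in (\ref{good}) are the same on ${\mathcal Z}$ as on $\Z^d$, because $B(v,\ell+2R)$ embeds in ${\mathcal Z}$. By (\ref{cover}), on ${\mathcal Z}$,
\[
\|A_j^*A_j-1\|\leq\tfrac14,\qquad\|A_{j+1}-A_j\|\leq\tfrac14,\qquad\|A_N+1\|\leq\tfrac14 .
\]
Let $A(t)$ be the polygonal path through $A_0,\dots,A_N,-1$. Every $A(t)$ is self-dual and bounded below by $\frac{\sqrt3}2-\frac14$, hence invertible.

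Let $\Lambda=\{x\in{\mathcal Z}:x_1\geq1\}$. Since $A(t)$ has finite range, $[\Lambda,A(t)]$ has finite rank. So $\Lambda A(t)\Lambda+\Lambda^\perp$ is a continuous path of self-dual Fredholm operators. At the end of the path its kernel is trivial. At the beginning, $A_0=e^{-i\theta}FK$ and $K$ commutes with $\Lambda$. The dimension of the kernel is then the number $kL^{d-1}$ of dangling half-edges, which is odd. This contradicts Lemma \ref{index} and proves (\ref{rate}).

\medskip\noindent{\it Step 4: the consequences.} Let $n$ attain the maximum in $\kappa(R)$, and put $\lambda=c_0n(\log R)^{-d-2}$. Then $1\geq q_n(R)\geq\lambda R^{-d}$. This gives $\lambda\leq R^d$, which is the upper bound on $n$. Also $\rho n>R$, because $q_n(R)>0$. For $p\geq d$,
\[
M_p(n)\geq R^pq_n(R)\geq\lambda R^{p-d}\geq\lambda^{p/d}.
\]
Taking $R_0\geq\rho^2$, we have $\log R\leq2\log n$, and statement 1 follows. For any $p$, the bound $n>R/\rho$ gives
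\[
M_p(n)\geq c_0\rho^{-1}R^{p-d+1}(\log R)^{-d-2},
\]
which proves statement 2. The estimate in statement 3 would bound every $M_p(n)$ uniformly in $n$, contradicting statement 2. \ep

\subsection{The Plane}

We turn to Theorem \ref{plane}, and assume that the number (\ref{count}) is odd for $i=2$. The idea of comparing a half-plane walk with a truncated logarithm of the bulk walk comes from the theory of Floquet insulators \cite{RLBL}, \cite{ST}. The algebra below consists of the operators that are pseudolocal with respect to the circle of directions, see \cite{HR}, \cite{CS}.

For a closed set $\Gamma$ of directions in the plane, let $1_\Gamma$ project onto the sites $x\neq0$ whose direction lies in $\Gamma$. Let $\cA$ be the set of bounded operators $A$ such that $1_\Gamma A1_{\Gamma'}$ is compact whenever $\Gamma$ and $\Gamma'$ are closed and disjoint. For a closed set of directions $Z$, let $\cJ_Z$ consist of those $A\in\cA$ for which $A1_\Gamma$ and $1_\Gamma A$ are compact whenever $\Gamma$ is closed and disjoint from $Z$.

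Then $\cA$ is a $C^*$-algebra and $\cJ_Z$ is a closed two-sided ideal. To treat a product $AB1_\Gamma$, insert $1_{\Gamma''}+(1-1_{\Gamma''})$ between the factors, with $\Gamma''$ a small closed neighbourhood of $\Gamma$. The algebra $\cA$ contains all bounded operators of finite range, and hence all continuous functions of $U$. It is invariant under translations, since a translated cone lies in a slightly larger cone apart from finitely many sites.

\begin{proposition}\label{nolog}
Let $g$ be a bounded real Borel function on $\U$ with $e^{ig(w)}=w$. Under the hypotheses of Theorem \ref{plane}, $g(U)\notin\cA$ almost surely.
\end{proposition}

{\bf Proof:} Let $\Omega_0$ be the event that $H=g(U)\in\cA$. It is translation invariant. It is measurable, because it suffices to test countably many pairs $\Gamma,\Gamma'$. We work on $\Omega_0$, and write $\cJ=\cJ_{\{e_1,-e_1\}}$.

\medskip\noindent{\it Left and right indices.} Let $W=1+A$ be a self-dual Fredholm operator with $A\in\cJ$. Let $1_\pm$ project onto the closed cones of half-angle $\pi/4$ about $\pm e_1$, and put $\Lambda_t=\{x:x_1>t\}$. The operators $\Lambda_t^\perp1_+$ and $\Lambda_t1_-$ have finite rank. Hence, modulo compact operators,
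\[
A\equiv1_+A1_++1_-A1_-,\quad\Lambda_tA\Lambda_t\equiv1_+A1_+,\quad\Lambda_t^\perp A\Lambda_t^\perp\equiv1_-A1_- .
\]
By Lemma \ref{index}, the numbers
\[
\nu_+(W)=\ind(1+\Lambda_tA\Lambda_t),\qquad\nu_-(W)=\ind(1+\Lambda_t^\perp A\Lambda_t^\perp)
\]
are well defined and independent of $t$, and
\begin{equation}\label{add}
\ind W=\nu_+(W)+\nu_-(W)\pmod 2 .
\end{equation}

\medskip\noindent{\it Three boundary conditions.} Let $\Pi=\{x:x_2\geq1\}$. Number its dangling half-edges $u_n$, $n\in\Z$, so that translation by $e_1$ maps $u_n$ to $u_{n+k}$. To \emph{pair} $(n,n+1)$ means to map $u_n\mapsto u_{n+1}$ and $u_{n+1}\mapsto-u_n$. Define three antisymmetric operators of finite range, which vanish on all other half-edges:
\begin{itemize}
\item $E_0$ pairs $(n,n+1)$ for all even $n$;
\item $E_1$ pairs $(n,n+1)$ for all odd $n$;
\item $E_*$ pairs $(n,n+1)$ for even $n\leq-2$ and for odd $n\geq1$, and $E_*u_0=0$.
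\end{itemize}
For $\alpha\in\{0,1,*\}$, put
\[
U_\alpha=(\Pi F\Pi+E_\alpha)K+\Pi^\perp,\qquad W_\alpha=e^{-i\Pi H\Pi/2}\,U_\alpha\,e^{-i\Pi H\Pi/2}.
\]
These operators are self-dual and belong to $\cA$. Both $W_0$ and $W_1$ are unitary. The operator $W_*$ is a partial isometry with one-dimensional kernel and cokernel.

For $A\in\cA$ we have $[\Pi,A]\in\cJ$. Indeed, a closed set of directions avoiding $\pm e_1$ splits into a closed upper part and a closed lower part. Also $E_\alpha K\in\cJ$, since it is supported in a horizontal strip. In the quotient $\cA/\cJ$, therefore,
\[
W_\alpha\equiv\Pi\,e^{-iH/2}Ue^{-iH/2}+\Pi^\perp=1 .
\]
So $\nu_\pm(W_\alpha)$ are defined.

The difference $U_*-U_1$ is supported in a half-strip pointing to the left. Hence $W_*-W_1\in\cJ_{\{-e_1\}}$, and $\nu_+(W_*)=\nu_+(W_1)$. Likewise $\nu_-(W_*)=\nu_-(W_0)$. By (\ref{add}) applied to $W_0$, we have $\nu_-(W_0)=\nu_+(W_0)$. Applying (\ref{add}) to $W_*$ now gives
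\begin{equation}\label{flip}
\nu_+(W_0)+\nu_+(W_1)=1\pmod2 .
\end{equation}

\medskip\noindent{\it Translation.} Since $k$ is odd, translation by $e_1$ conjugates $E_0$ to $E_1$. It thus conjugates $W_0(\xi)$ to $W_1(T_{e_1}\xi)$. As $\nu_+$ does not depend on $t$, these two operators have the same right index. Define $s=(-1)^{\nu_+(W_0)}$ on $\Omega_0$ and $s=0$ elsewhere. This function is measurable, and (\ref{flip}) gives $s\circ T_{e_1}=-s$. By Assumption E, $\Omega_0$ has probability zero. \ep

\medskip
{\bf Proof of Theorem \ref{plane}:} We first note that, for a bounded covariant operator $A$,
\begin{equation}\label{sob}
\sum_x|x|^2\,\E\|A(x,0)\|_2^2<\infty\quad\Longrightarrow\quad A\in\cA\ \mbox{ almost surely}.
\end{equation}
Indeed, let $y$ and $y+x$ lie in two cones with disjoint closed sets of directions $\Gamma'$ and $\Gamma$. Then $|y|$ is at most a constant times $|x|$. So $\E\|1_\Gamma A1_{\Gamma'}\|_2^2$ is bounded by a constant times the sum in (\ref{sob}).

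Let $I$ be an arc running counterclockwise from $w_1$ to $w_2$. Choose a continuous $\varphi$ with $\varphi(w_1)=1$ and $\varphi(w_2)=0$. Let $g$ be a branch of the argument cut at $w_1$. With a suitable one-sided value for $g(w_1)$, the function $g+2\pi\varphi{\bf 1}_I$ is continuous. Thus $P_I\in\cA$ implies $g(U)\in\cA$. Statement 1 follows from (\ref{sob}) and Proposition \ref{nolog}.

For statement 2, define $s_\theta(e^{it})=t-\theta-\pi$ for $\theta\leq t<\theta+2\pi$. As a function of $t-\theta$, this has mean zero and Fourier coefficients $i/n$, $n\neq0$. Parseval's identity gives
\[
\int_0^{2\pi}\|(s_\theta\chi)(U)(x,0)\|_2^2\,\frac{d\theta}{2\pi}=\sum_{n\neq0}\frac1{n^2}\|(U^n\chi(U))(x,0)\|_2^2 .
\]
Multiply by $|x|^2$, sum over $x$ and take the expectation. The terms $n$ and $-n$ contribute equally, by stationarity. If the series in statement 2 converged, (\ref{sob}) would show that, for almost every $\theta$, $(s_\theta\chi)(U)\in\cA$ almost surely. Choose such a $\theta$ with $e^{i\theta}$ inside the arc on which $\chi=1$. Then $s_\theta(1-\chi)$ is continuous, so $s_\theta(U)\in\cA$ almost surely. This contradicts Proposition \ref{nolog} for $g=s_\theta+\theta+\pi$. \ep

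\subsection{Doubled Edges}

{\bf Proof of Proposition \ref{even}:} We adapt the standard arguments of \cite{AM}, \cite{Gra}, \cite{HJS} to phases of higher rank.

Let $K_0$ be the antisymmetric unitary matrix with
\[
K_0|\pm(2i-1)\ket=|\pm2i\ket,\qquad K_0|\pm2i\ket=-|\pm(2i-1)\ket .
\]
The coin $C_0=JK_0$ is self-dual. Group the half-edges into \emph{blocks} $b$, each made of the four half-edges of two twin edges. Denote the corresponding projections by $P_b$. For $C=C_0$ the walk preserves every block. If $\|C-C_0\|\leq\epsilon$ and $b'\neq b$, then $\|P_{b'}UP_b\|\leq\epsilon$. This operator vanishes unless $b$ and $b'$ share a vertex, which we write $b'\sim b$.

Let $u_b=e^{i\omega}$, with $\omega$ the phase of one of the two edges of $b$. Condition on the difference between the two phases of each block. Then $U=(\bigoplus_bu_b)\widetilde U$, where $\widetilde U$ is fixed and the $u_b$ are independent and uniform.

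Fix $|z|<1$. For a set of blocks $\Lambda$, put $G_\Lambda=(1-zP_\Lambda UP_\Lambda)^{-1}$ on $P_\Lambda\hil$. For distinct $a,b\in\Lambda$, the Schur complement formula reads
\begin{equation}\label{schur}
P_bG_\Lambda P_b=(1-zu_bD)^{-1},\qquad P_aG_\Lambda P_b=V(1-zu_bD)^{-1},
\end{equation}
where
\[
D=P_b\widetilde U(1+zG_{\Lambda\setminus b}P_{\Lambda\setminus b}U)P_b,\qquad V=zP_aG_{\Lambda\setminus b}P_{\Lambda\setminus b}UP_b .
\]
Neither $D$ nor $V$ depends on $u_b$. Moreover $D$ is a contraction. To check this, take $\phi\in P_b\hil$ and put $\psi=\phi+zG_{\Lambda\setminus b}P_{\Lambda\setminus b}U\phi$. Then $P_{\Lambda\setminus b}\psi=zP_{\Lambda\setminus b}U\psi$, so
\[
\|D\phi\|^2+\|P_{\Lambda\setminus b}U\psi\|^2\leq\|\psi\|^2=\|\phi\|^2+|z|^2\|P_{\Lambda\setminus b}U\psi\|^2 .
\]

As $D$ is a $4\times4$ contraction, $\|(1-zu_bD)^{-1}\|\leq8/|\det(1-zu_bD)|$. Take $s=1/8$, factor the determinant and apply H\"older's inequality. This bounds the $u_b$-average of $\|(1-zu_bD)^{-1}\|^s$ by a constant $c$.

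Let $f(a,b)=\sup_\Lambda\E\|P_aG_\Lambda P_b\|^s$, which is at most $(1-|z|)^{-s}$. By (\ref{schur}),
\[
f(b,b)\leq c,\qquad f(a,b)\leq c\,\epsilon^s\sum_{b'\sim b}f(a,b')\quad(a\neq b).
\]
For small $\epsilon$, iteration gives $f(a,b)\leq c\,2^{-{\rm dist}(a,b)}$, where the distance is taken in the graph of blocks. The same bound, with another $c$, holds for $\E\|V\|^s$.

Now let $\Lambda$ consist of all blocks and write $G=G_\Lambda$. Expanding (\ref{schur}) in powers of $u_b$, we see that the $u_b$-average of $(1-|z|^2)\|P_aGP_b\|_2^2$ is at most $4\|V\|^2$. It is also at most $4$, because $(1-|z|^2)G^*G=G+G^*-1$ and $P_bGP_b$ has average $P_b$. Hence
\[
(1-|z|^2)\,\E\|P_aGP_b\|_2^2\leq4\,\E\|V\|^s\leq c\,2^{-{\rm dist}(a,b)} .
\]
The final bound also holds for $a=b$. Take $|z|^2=e^{-1/T}$ and average over the argument of $z$. Parseval's identity gives the bound on the time average of $p_n(x)$. Choosing $T=n$ shows that $p_n(x)/n$ decays exponentially in $|x|$, uniformly in $n$. Hence $\kappa(R)$ decays exponentially. \ep

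\begin{thebibliography}{99}

\bibitem{ASW} A.~Ahlbrecht, V.B.~Scholz, A.H.~Werner, Disordered quantum walks in one lattice dimension, J. Math. Phys. {\bf 52} (2011).

\bibitem{AM} M.~Aizenman, S.~Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, Commun. Math. Phys. {\bf 157} (1993).

\bibitem{ABJ1} J.~Asch, O.~Bourget, A.~Joye, Dynamical localization of the Chalker--Coddington model far from transition, J. Stat. Phys. {\bf 147} (2012).

\bibitem{ABJ2} J.~Asch, O.~Bourget, A.~Joye, Engineering stable quantum currents at bulk boundaries, arXiv:1906.08181.

\bibitem{AJ} J.~Asch, A.~Joye, Lower bounds on the localisation length of balanced random quantum walks, Lett. Math. Phys. {\bf 109} (2019).

\bibitem{AS} M.F.~Atiyah, I.M.~Singer, Index theory for skew-adjoint Fredholm operators, Publ. Math. IH\'ES {\bf 37} (1969).

\bibitem{BES} J.~Bellissard, A.~van Elst, H.~Schulz-Baldes, The noncommutative geometry of the quantum Hall effect, J. Math. Phys. {\bf 35} (1994).

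\bibitem{BC} A.~Bols, C.~Cedzich, Absolutely continuous edge spectrum of topological insulators with an odd time-reversal symmetry, Lett. Math. Phys. {\bf 114} (2024).

\bibitem{CS} J.-H.~Chung, J.~Shapiro, Topological classification of insulators: II. Quasi-two-dimensional locality, preprint (2024).

\bibitem{FK} L.~Fu, C.L.~Kane, Topology, delocalization via average symmetry and the symplectic Anderson transition, Phys. Rev. Lett. {\bf 109} (2012).

\bibitem{FHEA} I.C.~Fulga, B.~van Heck, J.M.~Edge, A.R.~Akhmerov, Statistical topological insulators, Phys. Rev. B {\bf 89} (2014).

\bibitem{GKS} F.~Germinet, A.~Klein, J.~Schenker, Dynamical delocalization in random Landau Hamiltonians, Ann. of Math. {\bf 166} (2007).

\bibitem{Gra} G.M.~Graf, Anderson localization and the space-time characteristic of continuum states, J. Stat. Phys. {\bf 75} (1994).

\bibitem{Gri} G.~Grimmett, {\it Percolation}, second edition, Springer (1999).

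\bibitem{HJ} E.~Hamza, A.~Joye, Spectral transition for random quantum walks on trees, Commun. Math. Phys. {\bf 326} (2014).

\bibitem{HJS} E.~Hamza, A.~Joye, G.~Stolz, Dynamical localization for unitary Anderson models, Math. Phys. Anal. Geom. {\bf 12} (2009).

\bibitem{HR} N.~Higson, J.~Roe, {\it Analytic K-Homology}, Oxford University Press (2000).

\bibitem{J} A.~Joye, Dynamical localization for $d$-dimensional random quantum walks, Quantum Inf. Process. {\bf 11} (2012), 1251--1269.

\bibitem{JM} A.~Joye, M.~Merkli, Dynamical localization of quantum walks in random environments, J. Stat. Phys. {\bf 140} (2010).

\bibitem{JSW} A.~Joye, A.~Schaefer, S.~Warzel, Dynamical localization for general scattering quantum walks, arXiv:2602.12760.

\bibitem{KS} G.~Kozma, V.~Sidoravicius, Lower bound for the escape probability in the Lorentz mirror model on $\Z^2$, Israel J. Math. {\bf 209} (2015).

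\bibitem{MBM} R.S.K.~Mong, J.H.~Bardarson, J.E.~Moore, Quantum transport and two-parameter scaling at the surface of a weak topological insulator, Phys. Rev. Lett. {\bf 108} (2012).

\bibitem{ORFM} H.~Obuse, S.~Ryu, A.~Furusaki, C.~Mudry, Spin-directed network model for the surface states of weak three-dimensional $\Z_2$ topological insulators, Phys. Rev. B {\bf 89} (2014).

\bibitem{O1} OpenAI, Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three, preprint (2026), github.com/openai/math.

\bibitem{O2} OpenAI, Pure-point spectrum for the two-dimensional Anderson model at every positive disorder, preprint (2026), github.com/openai/math.

\bibitem{PRR} G.~Panati, C.~Rojas-Molina, V.~Rossi, Dynamical delocalization in disordered 2D Chern insulators, arXiv:2604.27194.

\bibitem{RKS} Z.~Ringel, Y.E.~Kraus, A.~Stern, Strong side of weak topological insulators, Phys. Rev. B {\bf 86} (2012).

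\bibitem{RLBL} M.S.~Rudner, N.H.~Lindner, E.~Berg, M.~Levin, Anomalous edge states and the bulk-edge correspondence for periodically driven two-dimensional systems, Phys. Rev. X {\bf 3} (2013).

\bibitem{S} A.~Schaefer, Dynamical localization and transport properties of quantum walks on the hexagonal lattice, arXiv:2503.09421.

\bibitem{SB} H.~Schulz-Baldes, $\Z_2$-indices and factorization properties of odd symmetric Fredholm operators, Doc. Math. {\bf 20} (2015).

\bibitem{ST} J.~Shapiro, C.~Tauber, Strongly disordered Floquet topological systems, Ann. Henri Poincar\'e {\bf 20} (2019).

\end{thebibliography}

\end{document}
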